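\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{Stability and convergence of the pruned-enriched\\ Rosenbluth method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pruned-enriched Rosenbluth method (PERM) and its flat histogram version flatPERM compute partition functions with a depth-first branching process, whose thresholds are its own running estimates. We prove that this feedback works from a cold start, with no truncation, pilot run or delay. The population is stable without any mixing assumption, the estimates converge almost surely under a first moment condition, and we obtain a central limit theorem. We also bound the error and the cost by explicit polynomials in the size of the system and a second moment parameter. Only one ancestral line of particles is stored, whatever the required accuracy.
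\end{abstract}

\section{Introduction}

Grassberger introduced PERM~\cite{G97} in order to simulate long polymers. Configurations are grown one monomer at a time and carry importance weights, as in~\cite{RR55}. Heavy configurations are copied and light ones are killed at random. Prellberg and Krawczyk~\cite{PK04} gave a parameter-free version, flatPERM, which estimates a whole density of states in one run. These algorithms are standard tools for lattice polymers, proteins and approximate enumeration; see the review~\cite{HG11}.

\subsection{Population control techniques}

To decide whether a weight is heavy or light, one compares it with a threshold. The natural threshold at size $t$ is the partition function $Z_t$, which is the quantity to be computed. It typically varies exponentially with $t$. Thresholds with the wrong exponential rate lead either to extinction or to an exponentially large population.

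Synchronous methods solve this problem by completing a whole generation before any particle branches. They include particle filters~\cite{DM04}, branching filters~\cite{CDL99} and the ``go with the winners'' algorithms, for which Aldous and Vazirani~\cite{AV94} proved a polynomial bound in terms of a second moment parameter. Their non-asymptotic theory is well developed~\cite{CDG11,Gol26}. They have to store the generation, or to recompute it~\cite{JB14}.

PERM proceeds differently. It starts one particle at a time and explores all its descendants, which form a \emph{tour}, in depth-first order. The threshold is the weight recorded so far at the given size, divided by the number of tours started. Little memory is needed and the run can be extended at will. On the other hand, the early thresholds are usually wrong by exponentially large factors, and they are correlated with the very particles that they control.

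It is classical that the estimates are unbiased. When the weights of the tours are bounded, consistency then follows from a martingale argument, but with constants that are in general exponentially large in the size. This does not explain why the method works. In~\cite{PK04}, the recovery from wrong initial estimates is reported as an empirical fact, and the maximal size is increased gradually in order to stabilize the beginning of the run. To our knowledge, no polynomial bound on the population or on the error has been proved.

The closest rigorous work concerns the \emph{particle cascade} of Paige, Wood, Doucet and Teh~\cite{PWDT14}. There the recorded weight is divided by the number of arrivals, and not by the number of tours. Their $L^2$ bound assumes bounded potentials and a uniformly random order of arrival at each level. They observe numerically that the population explodes when the order is preserved from one level to the next, as it is in a depth-first search.

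\subsection{Objectives and main results}

Our aim is to prove that PERM tunes itself, and does so at polynomial cost. We work with general Feynman--Kac models of length $T$, possibly with hard obstacles, and with an arbitrary finite histogram at each level.

We first prove stability. However inaccurate the estimates may be, $N$ tours issue on average $O(N(\Lambda+\log N))$ copies from each bin, where $\Lambda$ is the \emph{logarithm} of the factor by which the first recorded weight is too small. We next show that the estimates converge almost surely as soon as the partition functions are finite.

Our main result, Theorem~\ref{th:finite}, is non-asymptotic. Polynomially many tours suffice under a second moment condition of the type used in~\cite{AV94}. Under a uniform version of this condition, the relative error is $O(\sqrt{T/N})$ for every $N$. This is the rate of a synchronous method that keeps $N$ particles in memory~\cite{CDG11}. For randomized rounding, we then obtain a central limit theorem whose variance is that of the algorithm run with the exact thresholds. As a by-product, we remove the random order assumption from the $L^2$ bound of~\cite{PWDT14}.

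Section~\ref{sec:algo} defines the algorithm. The results are stated in Section~\ref{sec:results}, and all of them are proved in Section~\ref{sec:proofs}.

\section{Description of the algorithm}\label{sec:algo}

\subsection{Notation and preliminaries}\label{sec:notation}

Let $\X_0=\{o\}$, and let $\X_1,\dots,\X_T$ be standard Borel spaces. For $1\le t\le T$, let $M_t$ be a Markov kernel from $\X_{t-1}$ to $\X_t$, and let $G_t:\X_t\to[0,\infty)$ be measurable. Set
\[
Q_tf=M_t(G_tf),\qquad Q_{s,t}=Q_{s+1}\cdots Q_t,\qquad \gamma_t(f)=Q_{0,t}f(o),
\]
where $Q_{t,t}$ is the identity. Each $\X_t$ has a finite measurable partition $\B_t$, whose elements are called \emph{bins}. We write $m=\sum_{t=1}^T|\B_t|$. The quantities to be estimated are
\[
Z_b=\gamma_t(\un_b),\qquad b\in\B_t.
\]
The root $\{o\}$ is a bin of mass $1$. PERM has one bin per level, whereas in flatPERM the bins are, for instance, energy levels.

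The basic example is a \emph{growth model}. The configurations form a tree, and $x$ has $a(x)\ge1$ continuations $y$, each with a Boltzmann factor $g(y)\ge0$. A dead end is given one fictitious continuation with $g=0$. The kernel $M_t(x,\cdot)$ is uniform on the continuations, and $G_t(y)=a(x)g(y)$. When $g$ takes values in $\{0,1\}$ we speak of a \emph{counting model}: $Z_b$ is then the number of admissible configurations in $b$.

\subsection{PERM with running thresholds}

A particle $(t,x,W)$ has a level $t$, a position $x\in\X_t$ and a weight $W>0$. The algorithm keeps a list of particles and a sum $S_b$ for each bin, initially $0$. For $n=1,2,\dots$, tour $n$ begins with the list $\{(0,o,1)\}$ and repeats the following \emph{step} until the list is empty.
\begin{enumerate}
\item[(1)] Remove a particle $(t,x,W)$ from the list. Let $b$ be the bin of $x$.
\item[(2)] Record it: $S_b\leftarrow S_b+W$. Define the threshold and the ratio
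\begin{equation}\label{eq:threshold}
C=S_b/n,\qquad r=W/C.
\end{equation}
\item[(3)] If $t<T$, make $K$ copies with a common weight $w$, and move them to positions $y_1,\dots,y_K$. Add to the list the particles $(t+1,y_i,wG_{t+1}(y_i))$ whose weight is positive.
\end{enumerate}
The choice in (1) may be any function of the past. In depth-first order the copies can be moved one at a time, so it is enough to store the sums $S_b$ and the current ancestral line, with its pending branchings.

We have three branching rules in mind for (3).

\emph{Randomized rounding}, as in~\cite{CDL99}. Take $w=C$ and $K=\lfloor r+U\rfloor$, with $U$ uniform on $[0,1]$. The $y_i$ are independent with law $M_{t+1}(x,\cdot)$.

\emph{The flatPERM rule}~\cite{PK04}, for growth models. If $r<1$, take $w=C$, and $K=1$ with probability $r$, $K=0$ otherwise. If $r\ge1$, take $K=\min(\lfloor r\rfloor,a(x))$ and $w=W/K$. The $y_i$ are continuations of $x$, drawn uniformly without replacement.

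\emph{The window rule.} Fix $0<c_-\le1\le c_+$ with $c_+\ge2c_-$. Take $w=2^jW$, where $j$ is the integer closest to $0$ for which $w\in[c_-C,c_+C]$. If $j\le0$, then $K=2^{-j}$. If $j>0$, then $K$ is a Bernoulli variable of mean $2^{-j}$. The moves are independent. This amounts to repeating the doubling or the coin toss of~\cite{G97} until the weight lies in the window.

We do not treat the variant with a single doubling or coin toss per level, nor the additional correction of $r$ by sample counts proposed in~\cite{PK04}.

Let $\Gamma_{t,n}(f)$ be the sum of $Wf(x)$ over the particles of level $t$ in tour $n$, and let $S_b(n)$ be the value of $S_b$ at the end of that tour. After $N$ tours, the estimates are
\[
\widehat\gamma_t^N(f)=\frac1N\sum_{n=1}^N\Gamma_{t,n}(f),\qquad
\widehat Z_b^N=\frac{S_b(N)}N.
\]
We denote by $K_b(N)$ the number of copies issued from $b$ during these tours. The total number of growth moves is $\sum_bK_b(N)$.

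\section{Convergence of the algorithm}\label{sec:results}

\subsection{Assumptions on the model and on the branching rule}

\begin{description}
\item[A1] For every bin $b$, $0<Z_b<\infty$.
\end{description}
Positivity is only a convention. A bin of mass $0$ is almost surely never visited, and can be merged with another bin.

\begin{description}
\item[A2] There is a constant $A\ge1$ with the following properties. At each step with $t<T$, the weight $w$ is determined by the past and, conditionally on the past:
\begin{enumerate}
\item[a)] $w\ge C/A$, $K\in\{\lfloor W/w\rfloor,\lceil W/w\rceil\}$ and $\E K=W/w$;
\item[b)] for $f\ge0$, the sum $\sum_{i\le K}wG_{t+1}(y_i)f(y_i)$ has mean $WQ_{t+1}f(x)$;
\item[c)] for real $f$, this sum has variance at most $AWC\,Q_{t+1}(G_{t+1}f^2)(x)$, whenever the latter is finite.
\end{enumerate}
\end{description}
Every tour is finite, because $K$ is finite and the depth is at most $T$. The following is checked in Section~\ref{sec:prelim}.

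\begin{prop}\label{pr:rules}
A2 holds with $A=1$ for randomized rounding, with $A=2$ for the flatPERM rule, and with $A=\max(c_+,1/c_-)$ for the window rule.
\end{prop}

\subsection{Stability of the population}

Let $\omega_b$ be the first weight recorded in $b$. Set $\Lambda_b(N)=\log^+(Z_b/\omega_b)$ if $b$ is visited during the first $N$ tours, and $\Lambda_b(N)=0$ otherwise.

\begin{theo}\label{th:stab}
Assume A1 and A2. For every bin $b$ and every $N\ge1$,
\[
\E K_b(N)\le AN\big(1+\log(1+N)+\E\Lambda_b(N)\big).
\]
\end{theo}

The proof is in Section~\ref{sec:stab}. It rests on the fact that $r$ equals $n$ times the relative increment of $S_b$. A threshold that is too small produces extra copies, but it grows exponentially with their number.

For $b\in\B_t$, the last term is easily bounded in the usual situations.
\begin{itemize}
\item In a counting model with the flatPERM rule, $w\ge W/a(x)$. All weights are therefore at least $1$, and
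\begin{equation}\label{eq:countL}
\Lambda_b(N)\le\log Z_b.
\end{equation}
\item Suppose that the nonzero values of the potentials are at least $g_->0$. Since $C\ge W/n$, we have $\Lambda_b(N)\le\log^+\big(Z_b(AN/g_-)^t\big)$.
\item With positive potentials, one bin per level and randomized rounding, $r=1$ throughout the first tour. Hence $\omega_b$ is an ordinary importance weight, and $\E\Lambda_b(N)\le1+\E\log(Z_b/\omega_b)$. The last expectation is the relative entropy of the proposal law of the path with respect to the target law.
\end{itemize}

\subsection{Convergence of the thresholds and law of large numbers}

\begin{theo}\label{th:lln}
Assume A1 and A2. If $\gamma_t(|f|)<\infty$, then $\widehat\gamma_t^N(f)\to\gamma_t(f)$ almost surely. The thresholds used in $b$ converge almost surely to $Z_b$. Moreover, for every bin of level less than $T$,
\[
\limsup_{N\to\infty}K_b(N)/N\le A\quad\text{almost surely}.
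\]
Under randomized rounding the histogram is asymptotically flat: $K_b(N)/N\to1$ almost surely.
\end{theo}

No second moment is required here. The proof is in Section~\ref{sec:lln}.

\subsection{Non-asymptotic bounds on the error and on the cost}

For $b\in\B_t$ and $x\in\X_s$ with $s<t$, define
\[
u_b(x)=Z_b^{-2}\,Q_{s+1}\big(G_{s+1}(Q_{s+1,t}\un_b)^2\big)(x).
\]
The difficulty of the model is measured by
\[
V=\max_{t\ge1,\,b\in\B_t}\ \sum_{s<t}\sum_{c\in\B_s}Z_c\,\gamma_s(\un_cu_b),
\qquad
\overline V=\max_{t\ge1,\,b\in\B_t}\ \sum_{s<t}\sum_{c\in\B_s}Z_c^2\sup_cu_b.
\]
We have $1\le V\le\overline V$, since $u_b(o)\ge1$ by Jensen's inequality. Both quantities depend on the model only. The first is an analogue of the parameter of~\cite{AV94}, summed over the levels.

\begin{theo}\label{th:finite}
Assume A1 and A2. Let $b$ be a bin and $N\ge1$.
\begin{enumerate}
\item[a)] If $V<\infty$, then for every $\varepsilon>0$,
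\[
\PP\Big(\Big|\frac{\widehat Z_b^N}{Z_b}-1\Big|>\varepsilon\Big)
\le\frac{8AV}{N\varepsilon^2}+11\sqrt{\frac{AmV}{N\varepsilon}}.
\]
\item[b)] If $\overline V<\infty$, then
\[
\E\Big|\frac{\widehat Z_b^N}{Z_b}-1\Big|\le4\sqrt{\frac{A\overline V}{N}}.
\]
\item[c)] If $\overline V<\infty$ and $\Lambda_b(N)\le L$ almost surely for a constant $L$, then
\[
\E K_b(N)\le3AN+18A^2\,\overline V(1+\log N)(1+L+\log N).
\]
\end{enumerate}
\end{theo}

The proof, in Section~\ref{sec:finite}, never requires the thresholds to be accurate. The variance created by a branching is bounded linearly in the threshold, so the earlier tours enter the bound only through their mean. It remains to control the influence of a tour on its own thresholds, and this influence is divided by $n$ in~\eqref{eq:threshold}. The second term in c) is the cost of the cold start. We do not claim that it is sharp.

The algorithm is also a sampler. Choose $Y$ among the particles recorded in $b\in\B_t$, with probability proportional to the weight, and arbitrarily if there are none. This can be done on line with one extra particle in memory. For $E\subset b$, let $p$ be the probability that $Y\in E$ given the run. Then $p\widehat Z_b^N=\widehat\gamma_t^N(\un_E)$, and unbiasedness gives
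\[
\big|\PP(Y\in E)-\gamma_t(\un_E)/Z_b\big|
=\big|\E[p(1-\widehat Z_b^N/Z_b)]\big|\le4\sqrt{A\overline V/N}.
\]

For counting models the theorem takes the following form. Let $\kappa$ be such that
\begin{equation}\label{eq:kappa}
\sup_cQ_{s,t}\un_b\le\kappa\,\frac{\gamma_s(\un_cQ_{s,t}\un_b)}{Z_c}
\qquad(s<t,\ c\in\B_s,\ b\in\B_t).
\end{equation}
In words, no configuration has more than $\kappa$ times as many descendants in $b$ as the average configuration of its own bin.

\begin{coro}\label{co:count}
Consider a counting model satisfying A1 and~\eqref{eq:kappa}, with $a(x)\le q$ for some $q\ge2$. Let $0<\varepsilon\le1$, and run flatPERM for $N=\lceil32q\kappa^2T/\varepsilon^2\rceil$ tours. Then every $Z_b$ is estimated with mean absolute relative error at most $\varepsilon$. The expected number of growth moves is
\[
O\Big(mq\kappa^2T\big(\varepsilon^{-2}+(T\log q+\log N)\log N\big)\Big),
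\]
with an absolute implied constant.
\end{coro}

Take for example self-avoiding walks on $\mathbb Z^d$, with one bin per level, so that $Z_t$ is the number of walks of length $t$. A walk of length $s$ has at most $Z_{t-s}$ extensions to length $t$. Also $Z_t\ge\mu^t$, where $\mu$ is the connective constant. We may thus take $\kappa=\max_{t\le T}(Z_t/\mu^t)^2$. For $d\ge5$, Hara and Slade~\cite{HS92} proved that $Z_t/\mu^t$ has a finite limit. In these dimensions, flatPERM therefore needs on average
\[
O\big(T^2\varepsilon^{-2}+T^3\log(T/\varepsilon)\big)
\]
growth moves, for $T\ge2$. For $d\le4$ its cost is polynomial provided that $Z_t/\mu^t$ grows polynomially, which we do not prove. Randall and Sinclair~\cite{RS00} obtained polynomial time under a condition of the same kind, with a specially designed Markov chain calibrated level by level.

\subsection{Central limit theorem}

Suppose that each $x\in\X_s$, $s\ge1$, determines the bin of its parent. This can always be arranged by enlarging the state. Let $z(x)$ be the mass of the bin of $x$, and $z^-(x)$ the mass of the bin of its parent. With $\{r\}$ the fractional part of $r$, set
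\[
r_\star(x)=\frac{z^-(x)G_s(x)}{z(x)},\qquad r_\star(o)=1,\qquad
\psi(r)=\frac{\{r\}(1-\{r\})}{r},\qquad\psi(0)=1.
\]

\begin{theo}\label{th:clt}
Assume A1 and use randomized rounding. Let $\gamma_t(|f|)<\infty$, put $h_s=Q_{s,t}f$, and assume $\gamma_s(G_sh_s^2)<\infty$ for $1\le s\le t$. Then $\sqrt N(\widehat\gamma_t^N(f)-\gamma_t(f))$ converges in law to $\mathcal N(0,\sigma^2(f))$, where
\[
\sigma^2(f)=\sum_{s<t}\gamma_s\Big(z\big[Q_{s+1}(G_{s+1}h_{s+1}^2)-(1-\psi(r_\star))h_s^2\big]\Big).
\]
This is the variance of the contribution of one tour when the thresholds are fixed at the exact values $Z_b$.
\end{theo}

The proof is in Section~\ref{sec:clt}.

\subsection{The particle cascade with an arbitrary order of arrival}

Consider finally the following variant, with one bin per level. The list initially contains $N$ roots, and particles are removed in any order determined by the past and by independent randomness. The threshold of the $k$th arrival at a level is the average of the first $k$ weights recorded there. The estimate $\widehat\gamma_t^N(f)$ is still $N^{-1}\sum Wf(x)$, the sum being over the particles of level $t$.

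\begin{prop}\label{pr:cascade}
For this variant, assume A2, $w\le AC$ and $0<G_s\le g_+$ for all $s$. Then, for bounded $f$,
\[
\E\big(\widehat\gamma_t^N(f)-\gamma_t(f)\big)^2\le2(2Ag_+^2)^t\,\|f\|_\infty^2/N.
\]
\end{prop}

The rule of~\cite{PWDT14} uses independent moves and has $w\in[C/2,2C]$, so it is covered with $A=2$. The proof is in Section~\ref{sec:cascade}. This bound, unlike those of Theorem~\ref{th:finite}, contains a factor exponential in $t$.

\section{Proofs}\label{sec:proofs}

We number the steps consecutively through all the tours. Let $\F_j$ be the $\sigma$-field of the first $j$ steps, and $\G_n$ that of the first $n$ tours. The particle treated at step $j$, its tour and its threshold are $\F_{j-1}$-measurable. A random set $J$ of steps is \emph{predictable} if $\{j\in J\}\in\F_{j-1}$ for all $j$. We omit the level index of $M$, $G$ and $Q$ when it is clear.

\subsection{Proof of Proposition~\ref{pr:rules} and moments of a tour}\label{sec:prelim}

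\begin{proof}[Proof of Proposition~\ref{pr:rules}]
Part a) of A2 is read from the definitions. Part b) follows because, given $K$, each $y_i$ has law $M(x,\cdot)$. Put $\varrho=W/w$. By a), $\Var K=\{\varrho\}(1-\{\varrho\})\le\varrho$. For independent moves, the variance in c) is
\begin{equation}\label{eq:var}
w^2\Big[\varrho\big(Q(Gf^2)-(Qf)^2\big)+\Var(K)(Qf)^2\Big](x)\le Ww\,Q(Gf^2)(x).
\end{equation}
This settles randomized rounding, the window rule, and the flatPERM rule when $r<1$.

Consider the flatPERM rule with $r\ge1$. If $K=a(x)$, every continuation is used and the variance is $0$. Otherwise $K=\lfloor r\rfloor\ge r/2$, so $w\le2C$. Draws without replacement have nonpositive covariances, so the bound in~\eqref{eq:var} remains valid.
\end{proof}

Fix $t$ and $f$ with $\gamma_t(|f|)<\infty$, and set $h_s=Q_{s,t}f$. If step $j$ treats $(s,x,W)$ with $s<t$, define
\[
\xi_j=\sum_{i\le K}wG(y_i)h_{s+1}(y_i)-Wh_s(x),\qquad
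v_j=WC\,Q(Gh_{s+1}^2)(x).
\]
For the other steps put $\xi_j=v_j=0$.

\begin{lemma}\label{le:tour}
Assume A1 and A2.
\begin{enumerate}
\item[(i)] For every $s$ and every $\varphi\ge0$, $\E[\Gamma_{s,n}(\varphi)\mid\G_{n-1}]=\gamma_s(\varphi)$.
\item[(ii)] The sum of $\xi_j$ over the steps of tour $n$ equals $\Gamma_{t,n}(f)-\gamma_t(f)$.
\item[(iii)] Let $J$ be a predictable set of steps of tour $n$, with $\E\sum_{j\in J}v_j<\infty$. Then $D=\sum_{j\in J}\xi_j$ satisfies $\E[D\mid\G_{n-1}]=0$ and $\E D^2\le A\,\E\sum_{j\in J}v_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\in\G_{n-1}$. The event that $E$ occurs and that step $j$ treats a particle of level $s-1$ in tour $n$ belongs to $\F_{j-1}$. Apply A2b on this event and sum over $j$. This gives
\[
\E[\un_E\Gamma_{s,n}(\varphi)]=\E[\un_E\Gamma_{s-1,n}(Q_s\varphi)],
\]
and (i) follows by induction on $s$. In particular, the particles of level $s$ almost surely avoid any given $\gamma_s$-null set, so the $\xi_j$ are well defined.

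During the tour, consider the sum of $Wh_s(x)$ over the particles of level $s\le t$ in the list, plus the sum of $Wf(x)$ over the particles of level $t$ already recorded in this tour. This quantity starts at $\gamma_t(f)$, changes by $\xi_j$ at step $j$, and ends at $\Gamma_{t,n}(f)$. This proves (ii).

By A2, the variables $\xi_j\un_{j\in J}$ are martingale differences with second moments at most $A\,\E[v_j\un_{j\in J}]$. They are orthogonal to each other and to every $\un_E$ with $E\in\G_{n-1}$. Their series converges in $L^2$, which proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}\label{sec:stab}

Let $W_1,W_2,\dots$ be the weights recorded in $b$ during the first $N$ tours, in their order of arrival. Let $n_i$ be the tour of the $i$th one, and $s_i=W_1+\dots+W_i$. Its ratio is $n_iW_i/s_i$, so A2a gives
\begin{equation}\label{eq:cost}
\E K_b(N)\le A\,\E\sum_in_i\frac{W_i}{s_i}=A\sum_{k=0}^{N-1}\E\rho_k,
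\qquad\rho_k=\sum_{i:\,n_i>k}\frac{W_i}{s_i}.
\end{equation}
We use the classical estimate $W_i/s_i\le\log(s_i/s_{i-1})$, valid for $i\ge2$. It yields, on every trajectory,
\begin{align}
\rho_k&\le1+\Lambda_b(N)+\log^+\big(S_b(N)/Z_b\big),\label{eq:rho1}\\
\rho_k&\le\log\big(S_b(N)/S_b(k)\big)\qquad\text{if }S_b(k)>0.\label{eq:rho2}
\end{align}
By Lemma~\ref{le:tour}(i), $\E S_b(N)=NZ_b$. Jensen's inequality then gives $\E\log^+(S_b(N)/Z_b)\le\log(1+N)$. We conclude by inserting~\eqref{eq:rho1} into~\eqref{eq:cost}. \qed

\subsection{Proof of Theorem~\ref{th:lln}}\label{sec:lln}

We argue by induction on the level, using Kolmogorov's truncation. The law of large numbers is trivial at level $0$. Suppose that it holds at level $t$. Every threshold used in $b\in\B_t$ during tour $n$ satisfies
\begin{equation}\label{eq:sandwich}
S_b(n-1)/n\le C\le S_b(n)/n,
\end{equation}
so these thresholds converge to $Z_b$. For an integer $R\ge1$, let $\Omega_R$ be the event that all thresholds ever used at level $t$ lie in $[1/R,R]$. Thresholds are positive and tours are finite, so $\PP(\bigcup_R\Omega_R)=1$.

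Suppose $t<T$. Let $f\ge0$ satisfy $\gamma_{t+1}(f)<\infty$, and put $f_n=f\un_{\{Gf\le n\}}$. Apply A2b to $G^{-1}\un_{\{Gf>n\}}$. At a step of level $t$ with $C\ge1/R$, the conditional mean number of copies moved into $\{Gf>n\}$ is then
\[
(W/w)\,M\un_{\{Gf>n\}}(x)\le ARW\,M\un_{\{Gf>n\}}(x).
\]
Sum over such steps in tour $n$, and then over $n$. By Lemma~\ref{le:tour}(i), the expected total is at most
\[
AR\sum_{n\ge1}\gamma_t(M\un_{\{Gf>n\}})\le AR\,\gamma_{t+1}(f)<\infty.
\]
Hence, almost surely on $\Omega_R$, we have $\Gamma_{t+1,n}(f)=\Gamma_{t+1,n}(f_n)$ for all large $n$.

Now apply Lemma~\ref{le:tour}(iii) to the function $f_n$ on $\X_{t+1}$, taking for $J$ the steps of level $t$ in tour $n$ with $C\le R$. The resulting variables $D_n$ are martingale differences, and
\[
\sum_n\frac{\E D_n^2}{n^2}\le AR\,\gamma_{t+1}\Big(f\sum_n\frac{Gf\,\un_{\{Gf\le n\}}}{n^2}\Big)\le2AR\,\gamma_{t+1}(f).
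\]
Thus $\sum_nD_n/n$ converges almost surely, and Kronecker's lemma gives $N^{-1}\sum_{n\le N}D_n\to0$. On $\Omega_R$,
\[
\Gamma_{t+1,n}(f_n)=\Gamma_{t,n}(Qf_n)+D_n.
\]
For $n\ge k$ we have $Qf_k\le Qf_n\le Qf$. By the induction hypothesis, the limit points of $\widehat\gamma_{t+1}^N(f)$ therefore lie in $[\gamma_{t+1}(f_k),\gamma_{t+1}(f)]$, almost surely on $\Omega_R$. Letting $k$ and $R$ tend to infinity proves the law of large numbers for $f\ge0$. The signed case follows by linearity, and the induction is complete.

Finally, let $b$ have level less than $T$. Since $C\to Z_b$ and $S_b(N)\sim NZ_b$, the sum of $W/C$ over the steps in $b$ during the first $N$ tours is equivalent to $N$. The variables $K-W/w$ are bounded martingale differences, with conditional variances at most $W/w\le AW/C$. A square integrable martingale almost surely either converges or is negligible compared with its predictable quadratic variation. Hence $K_b(N)=\sum W/w+o(N)$. Since $W/w\le AW/C$, and $w=C$ for randomized rounding, both claims on $K_b(N)$ follow. \qed

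\subsection{Proofs of Theorem~\ref{th:finite} and Corollary~\ref{co:count}}\label{sec:finite}

For $b\in\B_t$, put $\Delta_{b,n}=\Gamma_{t,n}(\un_b)/Z_b$. Then
\[
\frac{\widehat Z_b^N}{Z_b}-1=\frac1N\sum_{n\le N}(\Delta_{b,n}-1),\qquad
\E[\Delta_{b,n}\mid\G_{n-1}]=1,\qquad \E|\Delta_{b,n}-1|\le2.
\]
Write $\xi_j^b$ for the increments associated with $f=\un_b/Z_b$. For this function, $v_j=WCu_b(x)$ at the levels $s<t$.

\begin{proof}[Proof of a)]
Call a step of tour $n$ \emph{regular} if, once its particle has been recorded, the weight recorded during this tour is at most $nZ_c$ in every bin $c$. The regular steps form a predictable initial segment of the tour. Let $D_{b,n}$ be the sum of $\xi_j^b$ over them. At a regular step in the bin $c$,
\[
C\le S_c(n-1)/n+Z_c.
\]
The right-hand side is $\G_{n-1}$-measurable and has mean at most $2Z_c$. Parts (i) and (iii) of Lemma~\ref{le:tour} give $\E[D_{b,n}\mid\G_{n-1}]=0$ and
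\begin{equation}\label{eq:D}
\E D_{b,n}^2\le A\sum_{s<t}\sum_{c\in\B_s}2Z_c\,\gamma_s(\un_cu_b)\le2AV.
\end{equation}

Suppose that tour $n$ has an irregular step, and let $c$ be the bin of the first one. It is not the root. Just before this step, the quantity considered in the proof of Lemma~\ref{le:tour}(ii), for $f=\un_c/Z_c$, equals $1+D_{c,n}$. All its terms are nonnegative. They include the particles already recorded in $c$ during the tour and the one about to be recorded. Hence $1+D_{c,n}>n$. By~\eqref{eq:D} and Markov's inequality,
\[
\PP(\text{tour $n$ has an irregular step})\le m\,\frac{1+2AV}{n^2}\le\frac{3AmV}{n^2}.
\]

Let $n_0\ge1$ be an integer. Outside an event of probability at most $3AmV/n_0$, we thus have $\Delta_{b,n}-1=D_{b,n}$ for all $n>n_0$. Apply Markov's inequality to the tours $n\le\min(n_0,N)$ and Chebyshev's inequality to the sum of the remaining $D_{b,n}$, each at level $N\varepsilon/2$. This gives
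\[
\PP\big(|\widehat Z_b^N/Z_b-1|>\varepsilon\big)
\le\frac{3AmV}{n_0}+\frac{4n_0}{N\varepsilon}+\frac{8AV}{N\varepsilon^2}.
\]
We may assume $N\varepsilon\ge AmV$, since the claim is trivial otherwise. Then $n_0=\lceil\sqrt{AmVN\varepsilon}\,\rceil$ is at most $2\sqrt{AmVN\varepsilon}$, and this choice gives the result.
\end{proof}

\begin{proof}[Proof of b)]
We now apply Lemma~\ref{le:tour}(iii) to the whole tour. By~\eqref{eq:sandwich}, the thresholds in $c$ are at most $Z_c(\Delta_{c,1}+\dots+\Delta_{c,n})/n$. For $k<n$, conditioning on $\G_{n-1}$ gives $\E[\Delta_{c,k}\Delta_{c,n}]=1$. Therefore
\begin{align*}
\Var\Delta_{b,n}
&\le A\sum_{s<t}\sum_{c\in\B_s}Z_c^2\big(\sup_cu_b\big)\,
\frac{\E[(\Delta_{c,1}+\dots+\Delta_{c,n})\Delta_{c,n}]}{n}\\
&=A\sum_{s<t}\sum_{c\in\B_s}Z_c^2\big(\sup_cu_b\big)\Big(1+\frac{\Var\Delta_{c,n}}{n}\Big).
\end{align*}
The variance is $0$ at the root. Induction on $t$ shows that all these quantities are finite, which also justifies the use of the lemma. The maximum $\nu_n=\max_b\Var\Delta_{b,n}$ thus satisfies $\nu_n\le A\overline V(1+\nu_n/n)$, and so
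\begin{equation}\label{eq:nu}
\nu_n\le2A\overline V\qquad\text{for }n\ge2A\overline V.
\end{equation}

Put $\delta=A\overline V/N$. We bound the tours $n<2A\overline V$ in $L^1$, and the later ones in $L^2$ by orthogonality and~\eqref{eq:nu}. We obtain
\[
\E|\widehat Z_b^N/Z_b-1|\le4\delta+\sqrt{2\delta}.
\]
This is at most $4\sqrt\delta$ when $\delta\le1/4$. When $\delta>1/4$, the trivial bound $2$ suffices.
\end{proof}

\begin{proof}[Proof of c)]
We first show that, for all $k\ge1$,
\begin{equation}\label{eq:lower}
\PP\big(S_b(k)<kZ_b/4\big)\le16A\overline V/k.
\end{equation}
We may assume $k\ge4A\overline V$. Then~\eqref{eq:nu} applies to the $\ell=\lceil k/2\rceil$ tours in $(k/2,k]$. On the event in~\eqref{eq:lower}, the sum of $\Delta_{b,n}-1$ over these tours is less than $-\ell/2$. By Chebyshev's inequality this has probability at most $8A\overline V/\ell$, which proves~\eqref{eq:lower}.

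For $1\le k<N$, use~\eqref{eq:rho1} on this event and~\eqref{eq:rho2} on its complement:
\[
\rho_k\le\log\Big(1+\frac{4S_b(N)}{kZ_b}\Big)+(1+L+\log N)\,\un_{\{S_b(k)<kZ_b/4\}}.
\]
By Jensen's inequality the first term has mean at most $\log(5N/k)$, and
\[
\sum_{k=1}^{N-1}\log(5N/k)\le N(1+\log5)\le3N.
\]
By~\eqref{eq:lower}, the means of the indicators sum to at most $16A\overline V(1+\log N)$. Finally, $\E\rho_0\le2(1+L+\log N)$ by~\eqref{eq:rho1}. Since $A\overline V\ge1$, the claim follows from~\eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:count}]
Let $h_s=Q_{s,t}\un_b/Z_b$. With sums over the continuations $y$ of $x\in\X_s$,
\[
u_b(x)=a(x)\sum_y\big(g(y)h_{s+1}(y)\big)^2
\le q\Big(\sum_yg(y)h_{s+1}(y)\Big)^2=q\,h_s(x)^2.
\]
By~\eqref{eq:kappa}, $Z_c^2\sup_cu_b\le q\kappa^2\gamma_s(\un_ch_s)^2$. The numbers $\gamma_s(\un_ch_s)$, $c\in\B_s$, are nonnegative and sum to $1$. Hence $\overline V\le q\kappa^2T$. Now apply parts b) and c) of Theorem~\ref{th:finite} with $A=2$ and, by~\eqref{eq:countL}, with $L=T\log q$. At most $m$ bins issue copies.
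\end{proof}

\subsection{Proof of Theorem~\ref{th:clt}}\label{sec:clt}

Let $J_N$ be the predictable set of steps of the first $N$ tours. By Lemma~\ref{le:tour}(ii), the variable under study is $N^{-1/2}\sum_{j\in J_N}\xi_j$. We use the martingale central limit theorem~\cite[Corollary~3.1]{HH80}. It gives the conclusion provided that, in probability and for all $\varepsilon>0$,
\begin{equation}\label{eq:HH}
\frac1N\sum_{j\in J_N}\E[\xi_j^2\mid\F_{j-1}]\to\sigma^2(f),\qquad
\frac1N\sum_{j\in J_N}\E\big[\xi_j^2\un_{\{|\xi_j|>\varepsilon\sqrt N\}}\mid\F_{j-1}\big]\to0.
\end{equation}
That result is stated for square integrable rows of deterministic length. To reduce to this case, stop each row at a sufficiently large deterministic index, and also before its total conditional variance exceeds $\sigma^2(f)+1$. Under~\eqref{eq:HH}, this changes the row with probability tending to $0$.

\begin{proof}[Convergence of the variance]
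Put $H_s=Q(Gh_{s+1}^2)$. Then $h_s^2\le H_s$ and $\gamma_s(H_s)<\infty$. By the exact formula in~\eqref{eq:var}, at a step of level $s<t$,
\begin{equation}\label{eq:condvar}
\E[\xi_j^2\mid\F_{j-1}]=WC\big[H_s-(1-\psi(r))h_s^2\big](x).
\end{equation}
At the root, $r=1$. For $s\ge1$ we have $W=C'G_s(x)$, where $C'$ is the threshold of the parent. By Theorem~\ref{th:lln}, $C/z(x)$ and $r/r_\star(x)$ therefore tend to $1$, uniformly over the steps of tour $n$, as $n\to\infty$.

The function $\psi$ is continuous on $[0,\infty)$, takes values in $[0,1]$ and vanishes at infinity. Hence $\sup_r|\psi(\lambda r)-\psi(r)|\to0$ as $\lambda\to1$. Replacing $C$ by $z(x)$ and $r$ by $r_\star(x)$ in~\eqref{eq:condvar} thus makes an error $o(1)WH_s(x)$. Theorem~\ref{th:lln} now gives the first limit in~\eqref{eq:HH}, almost surely.

With the exact thresholds, $C=z(x)$ and $r=r_\star(x)$ at every step. The proof of Lemma~\ref{le:tour} is unchanged in that case, and~\eqref{eq:condvar} shows that one tour has variance $\sigma^2(f)$.
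\end{proof}

\begin{proof}[Lindeberg condition]
Fix $\lambda>0$. If $r\le\lambda$, let $\xi_j'$ be the centered increment obtained by replacing $h_{s+1}$ with $h_{s+1}\un_{\{|Gh_{s+1}|\le\lambda\}}$. If $r>\lambda$, let $\xi_j'=0$. Put $\xi_j''=\xi_j-\xi_j'$ and $Z_+=\max_bZ_b$.

After finitely many steps we have $C\le2Z_+$ and $r\le2r_\star(x)$. The earlier steps do not contribute to the limit. For the later ones, $|\xi_j'|\le2Z_+\lambda(2\lambda+1)$. So, for large $N$,
\[
\xi_j^2\un_{\{|\xi_j|>\varepsilon\sqrt N\}}\le4(\xi_j'')^2.
\]
By A2c and Theorem~\ref{th:lln}, the upper limit of the second expression in~\eqref{eq:HH} is almost surely at most
\[
8Z_+\sum_{s<t}\gamma_s\Big(H_s\un_{\{r_\star>\lambda/2\}}
+Q\big(Gh_{s+1}^2\un_{\{|Gh_{s+1}|>\lambda\}}\big)\Big).
\]
This tends to $0$ as $\lambda\to\infty$, by dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:cascade}}\label{sec:cascade}

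Let $W_1,W_2,\dots$ be the weights at level $s$ in their order of arrival, and let $C_k=(W_1+\dots+W_k)/k$. Hardy's inequality~\cite[Theorem~326]{HLP} states that $\sum_kC_k^2\le4\sum_kW_k^2$. By the Cauchy--Schwarz inequality, whatever the order,
\[
\sum_kW_kC_k\le2\sum_kW_k^2.
\]
Let $e_s=\E\sum_kW_k^2$, so that $e_0=N$. The conditional mean of $Kw^2$ is $Ww\le AWC$. Hence $e_{s+1}\le2Ag_+^2e_s$.

The arguments for parts (ii) and (iii) of Lemma~\ref{le:tour} apply to the whole run, started from $N$ roots, because they do not use the form of the thresholds. Since $Q(Gh_{s+1}^2)\le g_+^{2(t-s)}\|f\|_\infty^2$, they give
\[
N^2\,\E\big(\widehat\gamma_t^N(f)-\gamma_t(f)\big)^2
\le2A\sum_{s<t}e_s\,g_+^{2(t-s)}\|f\|_\infty^2
\le Ng_+^{2t}\|f\|_\infty^2\sum_{s<t}(2A)^{s+1}.
\]
The last sum is at most $2(2A)^t$. \qed

\begin{thebibliography}{99}

\bibitem{AV94} D.~Aldous and U.~Vazirani, \emph{``Go with the winners'' algorithms}, Proc. 35th IEEE Symposium on Foundations of Computer Science (1994), 492--501.

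\bibitem{CDG11} F.~C\'erou, P.~Del Moral and A.~Guyader, \emph{A nonasymptotic theorem for unnormalized Feynman--Kac particle models}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{47} (2011), 629--649.

\bibitem{CDL99} D.~Crisan, P.~Del Moral and T.~Lyons, \emph{Discrete filtering using branching and interacting particle systems}, Markov Process. Related Fields \textbf{5} (1999), 293--318.

\bibitem{DM04} P.~Del Moral, \emph{Feynman--Kac Formulae}, Springer, 2004.

\bibitem{Gol26} N.~Golowich, F.~Chen, D.~Rohatgi, R.~Singhal, C.~Domingo-Enrich, D.~J.~Foster and A.~Krishnamurthy, \emph{Reject, resample, repeat: understanding parallel reasoning in language model inference}, arXiv:2603.07887 (2026).

\bibitem{G97} P.~Grassberger, \emph{Pruned-enriched Rosenbluth method: simulations of $\theta$ polymers of chain length up to 1\,000\,000}, Phys. Rev. E \textbf{56} (1997), 3682--3693.

\bibitem{HH80} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

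\bibitem{HS92} T.~Hara and G.~Slade, \emph{Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Comm. Math. Phys. \textbf{147} (1992), 101--136.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HG11} H.-P.~Hsu and P.~Grassberger, \emph{A review of Monte Carlo simulations of polymers with PERM}, J. Stat. Phys. \textbf{144} (2011), 597--637.

\bibitem{JB14} S.-H.~Jun and A.~Bouchard-C\^ot\'e, \emph{Memory (and time) efficient sequential Monte Carlo}, Proc. 31st International Conference on Machine Learning (2014).

\bibitem{PWDT14} B.~Paige, F.~Wood, A.~Doucet and Y.~W.~Teh, \emph{Asynchronous anytime sequential Monte Carlo}, Advances in Neural Information Processing Systems \textbf{27} (2014), with supplementary material.

\bibitem{PK04} T.~Prellberg and J.~Krawczyk, \emph{Flat histogram version of the pruned and enriched Rosenbluth method}, Phys. Rev. Lett. \textbf{92} (2004), 120602.

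\bibitem{RS00} D.~Randall and A.~Sinclair, \emph{Self-testing algorithms for self-avoiding walks}, J. Math. Phys. \textbf{41} (2000), 1570--1584.

\bibitem{RR55} M.~N.~Rosenbluth and A.~W.~Rosenbluth, \emph{Monte Carlo calculation of the average extension of molecular chains}, J. Chem. Phys. \textbf{23} (1955), 356--359.

\end{thebibliography}

\end{document}
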